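\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}

\title{Sharp bounds for nearly spanning regular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\delta_k(r)$ be the least $\delta$ such that every $r$-regular graph has a $k$-regular subgraph missing at most a proportion $\delta$ of the vertices. Answering a question of Alon and Mubayi, Sivashankar proved that $\delta_k(r)=O(k/\sqrt r)$. He conjectured that the true order is $r^{-1}$ for fixed odd $k$, and $r^{-2}$ for fixed even $k$ and odd $r$. We prove both conjectures with sharp constants. For odd $k\ge3$ and $r\ge Ck\log k$, we show that $\delta_k(r)$ equals $1/(r+1)$ if $r$ is even and $(r-k)/(r+1)^2$ if $r$ is odd. For fixed even $k$ and odd $r$, we show that $\delta_k(r)=(1+o(1))r^{-2}$.
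\end{abstract}

\maketitle

\section{Introduction}

Must a regular graph of large degree contain a $k$-regular subgraph on almost all of its vertices? This question is due to Alon and Mubayi~\cite[Conjecture~3.1]{Alon}. Write $u_k(G)$ for the least number of vertices omitted by a $k$-regular subgraph of $G$, which may be empty and need not be induced. Let $\delta_k(r)$ be the supremum of $u_k(G)/|V(G)|$ over all $r$-regular graphs $G$. The question is then whether $\delta_k(r)\to0$ for each fixed $k$.

Petersen's theorem gives $\delta_k(r)=0$ when $k\le r$ are both even. Vizing's theorem gives $\delta_1(r)\le1/(r+1)$, and the sharp value for odd $r$ follows from work of O and West~\cite{OW2011}. Sivashankar~\cite{Siv} recently answered the question by proving $\delta_k(r)=O(k/\sqrt r)$. He also proved $\delta_2(r)=1/(r^2-3)$ for odd $r\ge3$, extending the cubic case of Choi, Kim, Kostochka, Park and West~\cite{CKKPW}. In the same paper he announced, without proof, the bounds $O(\sqrt{k/r})$ in general and $O_k(\log r/r)$ for even $k$. He conjectured that $\delta_k(r)=\Theta_k(r^{-2})$ for even $k$ and odd $r$, and that $\delta_k(r)=\Theta_k(r^{-1})$ for odd $k$~\cite[Conjectures~5.1 and~5.2]{Siv}.

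We prove both conjectures, finding the exact value for odd $k$ and the asymptotic value for even $k$. Below, $C$ and $c$ are positive absolute constants.

\begin{itemize}
\item Theorem~\ref{thm:odd} treats odd $k\ge3$ and $r\ge Ck\log k$. In this range, $\delta_k(r)=1/(r+1)$ for even $r$ and $\delta_k(r)=(r-k)/(r+1)^2$ for odd $r$.
\item Theorem~\ref{thm:even} treats even $k$ and odd $r$. It shows that $\delta_k(r)=(1+o(1))r^{-2}$ for fixed or slowly growing $k$, and that $\delta_k(r)=O(k/r^2)$ whenever $r\ge Ck\log k$.
\item Theorem~\ref{thm:general} covers the whole range $1\le k\le r$ with the bound $\delta_k(r)=O(r^{-1}+\ee^{-cr/k})$.
\end{itemize}

The matching lower bounds were observed in~\cite{Siv}. They come from $K_{r+1}$ and from a construction of O and West~\cite{OW2010}. A variant of that construction shows that the formula for $k=2$ does not extend: we have $\delta_k(r)>1/(r^2-3)$ for even $k\ge4$ and odd $r>k$. See Section~\ref{subsec:construction}.

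The proof in~\cite{Siv} repeatedly enlarges a regular subgraph, using a theorem of Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM}. We instead choose the whole vertex set at once. It maximizes a weighted probability of being perfectly matched in a random subgraph of density about $1/k$. This choice is modelled on the passage to a spread link in the work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} on sunflowers. It reduces the problem to estimating the matching number of a random subgraph.

For these estimates we borrow three ideas. Goel, Kapralov and Khanna~\cite{GKK} studied random subgraphs of regular bipartite graphs by splitting into highly connected pieces and comparing Hall obstructions with cuts; see also Glebov, Luria and Simkin~\cite{GLS}. Karger~\cite{Karger} counted cuts through packings of spanning trees. Blum et al.~\cite{BDHPSS} exposed short augmenting paths in rounds. Our edge counts with Tutte's theorem are of the kind used in~\cite{BSW,KRTWZ}, and the use of Edmonds' polytope with constant weights follows~\cite{Siv}.

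Graphs are simple, while multigraphs may have parallel edges but no loops. For a multigraph $J$, the random spanning subgraph $J_p$ keeps each edge independently with probability $p$. If $\Delta(J)\le s$, we put $D_s(J)=s|V(J)|-2e(J)$. Note that $u_1(J)$ counts the vertices missed by a maximum matching. A vertex set is \emph{odd} or \emph{even} according to its size. Logarithms are natural, and constants in $O(\cdot)$ are absolute. The classical theorems on matchings, flows and trees that we use can all be found in~\cite{Schrijver}.

\section{A general bound}\label{sec:general}

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that $\delta_k(r)=O(r^{-1}+\ee^{-cr/k})$ for all integers $1\le k\le r$.
\end{theorem}

All three theorems rest on the following lemma, which turns large matchings in a random subgraph into a large regular subgraph. It makes no assumption on degrees.

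\begin{lemma}\label{lem:transfer}
Let $k\ge1$ be an integer, let $0<\eta<1$, and put $p=\eta^2/(100k)$. Let $J$ be a multigraph, and suppose that $k$ is odd or $J$ is bipartite. Then
\[
u_k(J)\le\frac{\E\,u_1(J_p)}{1-\eta}.
\]
\end{lemma}

The next lemma bounds this expectation for bipartite multigraphs that are close to simple. The leading term $D/s$ is the bound on $u_1(J)$ given by K\H onig's edge-colouring theorem.

\begin{lemma}\label{lem:bipartite}
Let $s\ge1$ be an integer. Let $J$ be a bipartite multigraph with at most $n$ vertices and $\Delta(J)\le s$, which can be made simple by deleting at most $n$ edges. Let $100/s\le p\le1/2$, and put $D=D_s(J)$ and $L=\log s/(2\log(1/p))$. Then
\[
\E\,u_1(J_p)\le\frac Ds+n\ee^{-ps/16}
+O\left(\frac{n+D}{ps^2}\cdot\frac{\log(4L)}L\right).
\]
\end{lemma}

Since $L\ge1/2$, the factor $\log(4L)/L$ is positive and bounded. For fixed $p$ it tends to zero as $s\to\infty$, and this will give the sharp constant for even $k$.

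\begin{proof}[Proof of Theorem~\ref{thm:general}]
Vizing's theorem covers $k=1$. If $k\ge2$ and $r\ge Ck\log k$, then $\delta_k(r)=O(1/r)$ by Petersen's theorem and Theorems~\ref{thm:odd} and~\ref{thm:even}, whose proofs do not use the present theorem. Otherwise $r<Ck\log r$, so $r^{-1/2}\le\ee^{-r/(2Ck)}$. It is therefore enough to prove $\delta_k(r)=O(r^{-1/2}+\ee^{-cr/k})$. We may assume that $r/k$ exceeds a large constant.

Let $G$ be $r$-regular on $n$ vertices, and put $s=\lfloor r/2\rfloor$. A random bipartition gives a spanning bipartite subgraph with $\sum_v|\deg(v)-s|\le n\sqrt r$. Delete edges at vertices of degree greater than $s$ until no such vertex remains. At most $\sum_v\max\{0,\deg(v)-s\}$ edges are deleted, so the resulting graph $J$ has $D_s(J)\le n\sqrt r$. Lemmas~\ref{lem:transfer} and~\ref{lem:bipartite}, with $\eta=1/2$, give $u_k(G)\le u_k(J)=O(nr^{-1/2}+n\ee^{-cr/k})$.
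\end{proof}

\section{Proofs of Lemmas~\ref{lem:transfer} and~\ref{lem:bipartite}}\label{sec:lemmas}

\subsection{Tutte's condition}

A \emph{pair} in a multigraph $J$ is an ordered pair $(A,B)$ of disjoint vertex sets. It is \emph{empty} if $A=B=\emptyset$. Its \emph{components} are the vertex sets of the components of $J-A-B$. For a given pair, we write
\[
m=|A|-|B|,\qquad
a=\sum_{v\in A}\deg_{J-B}(v)=2e(A)+\sum_K e(A,K),
\]
where $K$ runs over the components. For $f\colon V(J)\to\mathbb Z_{\ge0}$, an \emph{$f$-factor} is a spanning subgraph with degree function $f$. Let $q$ count the components $K$ for which $f(K)+e(A,K)$ is odd, and set
\[
\tau_f(A,B)=f(A)-f(B)-a+q.
\]

\begin{lemma}[Tutte~\cite{Tutte}]\label{lem:tutte}
If $f(V(J))$ is even and $J$ has no $f$-factor, then $\tau_f(A,B)\ge2$ for some pair $(A,B)$.
\end{lemma}

Changing $f$ by one at a single vertex changes $\tau_f$ by exactly one. If $J$ is connected and $f(V(J))$ is even, then the empty pair has $\tau_f=0$. We write $\one_v$ for the indicator function of a vertex $v$.

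Suppose that $f$ is an odd constant $k$. Let $\cC_0$ be the family of odd components with no edge to $A$, and put $q_0=|\cC_0|$. Call a component \emph{light} if it is even and has exactly one edge to $A$, and let $q_1$ count the light components. Every other component counted by $q$ has at least two edges to $A$. Hence $q\le q_0+q_1+(a-q_1)/2$, and
\begin{equation}\label{eq:tutte-odd}
\tau_k(A,B)\le km+q_0-\frac{a-q_1}2.
\end{equation}

\subsection{Choosing the vertex set}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
For $W\subseteq V(J)$, let $\Phi(W)$ be the probability that $J_p[W]$ has a perfect matching, so that $\Phi(\emptyset)=1$. Put $\lambda=\eta/\ee$, and choose $W$ to maximize $\lambda^{-|W|}\Phi(W)$. Then $\Phi(W)>0$, and
\begin{equation}\label{eq:maximal}
\Phi(W')\le\lambda^{|W'|-|W|}\Phi(W)\qquad\text{for every }W'\subseteq V(J).
\end{equation}
Comparing $W$ with its supersets will show that it is large. Comparing it with its subsets will show that $J[W]$ has a $k$-factor.

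Put $U=V(J)\setminus W$ and $\mu=\E\,u_1(J_p)$. Let $\mathcal M$ be the event that $J_p[W]$ has a perfect matching. This event is increasing and $u_1(J_p)$ is decreasing, so Harris's inequality~\cite{Harris} gives $\E[u_1(J_p)\mid\mathcal M]\le\mu$. Augmenting a matching never uncovers a vertex. Thus, when $\mathcal M$ holds, some maximum matching of $J_p$ has vertex set $W'\supseteq W$, and $|W'\setminus W|=|U|-u_1(J_p)$. By Jensen's inequality and~\eqref{eq:maximal},
\[
\Phi(W)\,\ee^{|U|-\mu}
\le\E\bigl[\one_{\mathcal M}\,\ee^{|U|-u_1(J_p)}\bigr]
\le\sum_{W'\supseteq W}\ee^{|W'\setminus W|}\Phi(W')
\le(1+\eta)^{|U|}\Phi(W).
\]
Hence $|U|-\mu\le\eta|U|$, that is, $|U|\le\mu/(1-\eta)$.

Next, suppose that every perfect matching of $J[W]$ contains at least $j\ge1$ edges of a set $E'\subseteq E(J[W])$. For a matching $T\subseteq E'$, the presence of $T$ in $J_p$ is independent of $J_p[W\setminus V(T)]$. Summing over the matchings $T\subseteq E'$ of size $j$ and using~\eqref{eq:maximal}, we get
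\[
\Phi(W)\le\sum_Tp^j\,\Phi(W\setminus V(T))
\le\left(\frac{\ee p|E'|}{j\lambda^2}\right)^j\Phi(W).
\]
Therefore
\begin{equation}\label{eq:robust}
|E'|\ge\frac{j\eta^2}{\ee^3p}\ge4kj.
\end{equation}

Suppose first that $J$ is bipartite. The sides $W_1,W_2$ of $J[W]$ have equal size, since $\Phi(W)>0$. For $A\subseteq W_1$ and $B\subseteq W_2$, every perfect matching has at least $|A|-|B|$ edges from $A$ to $W_2\setminus B$. By~\eqref{eq:robust}, $e(A,W_2\setminus B)\ge k(|A|-|B|)$. By the max-flow min-cut theorem, these inequalities imply that $J[W]$ has a $k$-factor.

Suppose now that $k$ is odd, and fix a pair $(A,B)$ in $J[W]$. Let $E'$ consist of the edges of $J[W]-B$ that meet $A$ and meet no light component. Then $|E'|\le a-q_1$. Consider a perfect matching with exactly $j$ edges in $E'$. At least $|A|-2j$ vertices of $A$ are matched into $B$ or into a light component. By parity, each light component used in this way also has a vertex matched into $B$, and so does each member of $\cC_0$. Thus $|B|\ge|A|-2j+q_0$, or $j\ge(m+q_0)/2$. By~\eqref{eq:robust}, $|E'|\ge2k(m+q_0)$; this is trivial if $m+q_0\le0$. Now~\eqref{eq:tutte-odd} gives $\tau_k(A,B)\le0$. Since $|W|$ is even, Lemma~\ref{lem:tutte} gives a $k$-factor of $J[W]$.
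\end{proof}

\subsection{Packing forests}

We count obstructions to matchings by their intersections with spanning forests. In a simple graph of large degree, these forests can be chosen to have few components.

\begin{lemma}\label{lem:forests}
Let $J$ be a nonempty multigraph and let $h\ge1$ be an integer. Then $V(J)$ has a partition into some number $N$ of parts, with at most $h(N-1)$ edges between parts, such that each part induces a multigraph with $h$ edge-disjoint spanning trees. If $h\le s/4$ and $J$ has a simple spanning subgraph $J'$ with $\Delta(J')\le s$, then $N\le2(|V(J)|+D_s(J'))/s$.
\end{lemma}

\begin{proof}
By the theorem of Tutte and Nash-Williams, a multigraph without $h$ edge-disjoint spanning trees has a partition into $t\ge2$ parts with fewer than $h(t-1)$ edges between parts. Start with one part and split in this way for as long as possible. This proves the first assertion.

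The numbers $s|P|-2e(J'[P])$, where $P$ runs over the parts, are nonnegative and have sum at most $D_s(J')+2hN$. If $|P|\le s$, the number for $P$ is at least $|P|(s+1-|P|)\ge s$. There are at most $|V(J)|/s$ larger parts. Hence $N\le(|V(J)|+D_s(J'))/s+N/2$.
\end{proof}

\subsection{Matchings in a random bipartite subgraph}

\begin{proof}[Proof of Lemma~\ref{lem:bipartite}]
We may assume that $J$ is nonempty. Put $h=\lceil2\log(4L)/p\rceil$. Since $p\le1/2$ and $ps\ge100$, we have $4L\le2+4\log(ps)\le ps$, and so $h\le s/4$. Let $H$ be the largest multiple of $h$ not exceeding $s/4$. Then $H\ge s/8$.

Apply Lemma~\ref{lem:forests} with parameter $H$, and call the parts \emph{clusters}. There are $N=O((n+D)/s)$ of them. Contract the clusters and apply the first assertion of the lemma again, with parameter $h$. This groups the clusters into \emph{blocks}. Let $E_0$ be the set of edges between blocks and $E_1$ the set of edges inside blocks. Then $|E_0|\le hN$.

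Combine the trees from the two applications, using each tree of the second application $H/h$ times. We obtain spanning forests $T_1,\ldots,T_H$ of $J$ whose components span the blocks. Give an edge weight $w(e)=H$ if it lies inside a cluster, and $w(e)=h$ otherwise. Each forest has at most $n$ edges inside clusters and at most $N$ other edges. An edge $e$ lies in at most $H/w(e)$ of the forests, so
\begin{equation}\label{eq:average}
\frac1H\sum_{i=1}^Hw(S\cap T_i)\le|S|\qquad\text{for every }S\subseteq E_1.
\end{equation}
We expose $E_1$ first and $E_0$ afterwards.

\emph{Edges inside blocks.} Put $F=E(J_p)\cap E_1$. Given a signing $\sigma\colon V(J)\to\{1,-1\}$, let $S^+$ and $S^-$ be the sets of edges in $E_1$ with two positive ends and two negative ends, respectively. Call $(S^+,S^-)$ the \emph{pattern} of $\sigma$, and write $S=S^+\cup S^-$. Define
\[
\xi=\max\bigl\{|S^+|-|S^-|:(S^+,S^-)\text{ is a pattern with }S^+\cap F=\emptyset\bigr\}.
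\]

A pattern is determined by its restriction to any one forest $T_i$. Indeed, if the tree spanning a block meets $S$, then the restriction determines all signs in that block. Otherwise the signs properly colour the tree. Since $J$ is bipartite, they then properly colour the block, which therefore contains no edge of $S$.

A fixed pattern has $S^+\cap F=\emptyset$ with probability at most $\ee^{-p|S^+|}$. Using~\eqref{eq:average} and convexity, we obtain
\[
\begin{aligned}
\E\,\ee^{p\xi/2}
&\le\sum_{(S^+,S^-)}\ee^{-p|S|/2}
\le\frac1H\sum_{i=1}^H\sum_{(S^+,S^-)}\ee^{-pw(S\cap T_i)/2}\\
&\le\frac1H\sum_{i=1}^H\prod_{e\in T_i}\bigl(1+2\ee^{-pw(e)/2}\bigr)
\le\exp\bigl(2n\ee^{-pH/2}+2N\ee^{-ph/2}\bigr).
\end{aligned}
\]
Jensen's inequality now gives
\begin{equation}\label{eq:xi}
\E\xi\le\frac{4n}p\,\ee^{-ps/16}+\frac N{pL}.
\end{equation}

\emph{A family of matchings.} Fix $F$, and let $V_1,V_2$ be the sides of $J$. Join a source to every vertex of $V_1$, and every vertex of $V_2$ to a sink, by arcs of capacity $s$. Direct the edges of $F\cup E_0$ from $V_1$ to $V_2$, with infinite capacity on $F$ and capacity one on $E_0$. Let $\varphi$ be the maximum flow value, and take a minimum cut. Give sign $1$ to the vertices of $V_1$ on the source side and to the vertices of $V_2$ on the sink side, and sign $-1$ to all others. Then $S^+\cap F=\emptyset$ and $\varphi=s|\sigma^{-1}(-1)|+e_0^+$, where $e_0^+$ counts the edges of $E_0$ with two positive ends. Hence
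\[
s|V(J)|-2\varphi
=s\sum_v\sigma(v)-2e_0^+
\le D+\sum_v\sigma(v)\deg_J(v)-2e_0^+
\le D+2\xi.
\]
An integral maximum flow is a bipartite multigraph with $\varphi$ edges and maximum degree at most $s$. K\H onig's theorem splits it into matchings $M_1,\ldots,M_s\subseteq F\cup E_0$, no two of which share an edge of $E_0$. Let $\mu_i$ be the number of vertices missed by $M_i$, and put $\beta_i=|M_i\cap E_0|$. Then
\[
\sum_i\mu_i\le D+2\xi,\qquad\sum_i\beta_i\le hN.
\]

\emph{Edges between blocks.} In round $i$, expose the edges of $M_i\cap E_0$. Let $Z_i$ be the number of vertices missed by a maximum matching in the graph formed by $F$ and the edges kept in the first $i$ rounds. Put $z_i=\E[Z_i\mid F]$.

Take such a maximum matching $M$ before round $i$. The symmetric difference of $M$ and $M_i$ contains at least $(Z_{i-1}-\mu_i)/2$ vertex-disjoint $M$-augmenting paths. At most $\beta_i/L$ of them contain more than $L$ edges of $M_i\cap E_0$. Each of the others is present after round $i$ with probability at least $p^L=s^{-1/2}$. Since $z_{i-1}\ge z_s$, it follows that
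\[
z_{i-1}-z_i\ge s^{-1/2}\bigl(z_s-\mu_i-2\beta_i/L\bigr).
\]
Summing over $i$ gives
\[
sz_s\le\sum_i\mu_i+\frac{2hN}L+\sqrt s\,(z_0-z_s).
\]
The matching $M_i\cap F$ shows that $z_0\le\mu_i+2\beta_i$, so $sz_0\le\sum_i\mu_i+2hN$. Thus either $sz_s\le\sum_i\mu_i$ or $z_0-z_s\le2hN/s$. As $L\le\sqrt s$, both cases give
\[
sz_s\le D+2\xi+\frac{4hN}L.
\]
Finally, $u_1(J_p)\le Z_s$. The lemma follows by averaging over $F$ and using~\eqref{eq:xi}, $N=O((n+D)/s)$ and $h=O(\log(4L)/p)$.
\end{proof}

\section{The sharp odd case}\label{sec:odd}

\begin{theorem}\label{thm:odd}
There is an absolute constant $C$ such that, for every odd $k\ge3$ and every integer $r\ge Ck\log k$,
\[
\delta_k(r)=
\begin{cases}
1/(r+1),&r\text{ even},\\
(r-k)/(r+1)^2,&r\text{ odd}.
\end{cases}
\]
\end{theorem}

The obstacles to a $k$-factor are odd sets with small edge boundary. We choose an extremal family of such sets and bound the loss inside each member. We then use Edmonds' theorem to cover the rest of the graph.

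In this section and the next, $G$ is $r$-regular on $n$ vertices, and $d(S)$ is the number of edges of $G$ leaving $S$. We have $d(S)\equiv r|S|\pmod2$ and $d(S)\ge|S|(r+1-|S|)$. In particular,
\begin{equation}\label{eq:small}
d(S)\ge r\qquad\text{whenever }1\le|S|\le r.
\end{equation}
Every pair $(A,B)$ in an induced subgraph $G[S]$ satisfies
\begin{equation}\label{eq:count}
rm+\sum_Kd(K)\le d(S)+2a,
\end{equation}
where $K$ runs over its components. To see this, put $R=V(G)\setminus S$. We have $r|A|=e(A,B)+a+e(A,R)$ and $r|B|\ge e(A,B)+\sum_Ke(B,K)$. Subtract the second relation from the first, and add $d(K)=e(A,K)+e(B,K)+e(R,K)$ for each $K$.

\subsection{Odd sets with small boundary}

For the rest of this section, $k$ and $r$ are as in Theorem~\ref{thm:odd}, with $C$ large. Put $\rho=k/r$, and define the \emph{weight} of an odd set $X$ to be
\[
\omega(X)=1-\rho\,d(X).
\]
The weight of a family is the sum of the weights of its members. Every pair in $G[S]$ satisfies
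\begin{equation}\label{eq:omega}
\tau_k(A,B)\le\rho\,d(S)+\omega(\cC_0).
\end{equation}
Indeed, multiplying~\eqref{eq:count} by $\rho$ gives
\[
\tau_k(A,B)\le\rho\,d(S)+q-\sum_K\bigl(\rho\,d(K)+(1-2\rho)e(A,K)\bigr).
\]
A component $K\notin\cC_0$ counted by $q$ is light or has at least two edges to $A$. In both cases $d(K)\ge2$, since even sets have even boundary. Its term in the sum is therefore at least one, which proves~\eqref{eq:omega}.

Fix a family $\cX$ of disjoint odd sets, possibly empty, that has maximum weight and, subject to this, covers the fewest vertices. If $X\in\cX$, then any family of disjoint odd subsets of $X$ has weight at most $\omega(X)$, with strict inequality unless it covers $X$. In particular, $\omega(X)>0$ and $G[X]$ is connected. By~\eqref{eq:small}, $|X|>r$.

\begin{lemma}\label{lem:critical}
Let $X\in\cX$.
\begin{enumerate}
\item For every $v\in X$, the graph $G[X]$ has a $(k-\one_v)$-factor.
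\item There is an odd set $Y\subseteq X$ such that $G[X\setminus Y]$ has a $k$-factor, $d(Y)\le r/2$, and $d(Z)>r/2$ for every odd $Z\subsetneq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonempty pair in $G[X]$, the family $\cC_0$ does not cover $X$. Hence~\eqref{eq:omega} gives $\tau_k<\rho\,d(X)+\omega(X)=1$, and so $\tau_{k-\one_v}<2$. The empty pair has $\tau_{k-\one_v}=0$. Lemma~\ref{lem:tutte} gives the first assertion.

For the second, let $Y_0$ be a minimal odd subset of $X$ of positive weight. Any pair in $G[X\setminus Y_0]$ has $\omega(\cC_0)+\omega(Y_0)\le\omega(X)$, and so
\[
\tau_k\le\rho\,d(X)+\rho\,d(Y_0)+\omega(X)-\omega(Y_0)=2-2\omega(Y_0)<2.
\]
Thus $G[X\setminus Y_0]$ has a $k$-factor. We may therefore choose a minimal odd set $Y\subseteq Y_0$ with the following three properties, all of which $Y_0$ has: $G[X\setminus Y]$ has a $k$-factor, $d(Y)\le r/2$, and $d(Z)>d(Y)$ for every odd $Z\subsetneq Y$.

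Suppose that some odd $Z\subsetneq Y$ has $d(Z)\le r/2$. Choose $Z$ with $t=d(Z)$ as small as possible and, subject to this, minimal. Then $Z$ has the last two properties. To reach a contradiction, it suffices to find a $k$-factor of $G[S]$, where $S=Y\setminus Z$. Note that $S$ is even, $d(S)\le d(Y)+t<2t$, and $\rho t\ge1$ by the choice of $Y_0$.

If there is no such factor, take a pair in $G[S]$ with $\tau_k\ge2$. Each odd component has boundary at least $t$. If $q_0\ge2$, then~\eqref{eq:omega} gives $\tau_k<2\rho t+2(1-\rho t)=2$. So $q_0\le1$, and~\eqref{eq:tutte-odd} gives $m\ge1$ and $a-q_1\le2km$. Let $\ell$ be the number of odd components. Light components have boundary at least two, so~\eqref{eq:count} yields
\[
rm+\ell t\le d(S)+2(a-q_1)<2t+4km.
\]
Since $r-4k\ge r/2\ge t$, we obtain $m+\ell<2$. But $m+\ell$ is positive and has the parity of $|S|$, a contradiction.
\end{proof}

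\subsection{The loss inside one set}

\begin{lemma}\label{lem:local}
Every $X\in\cX$ satisfies $u_k(G[X])\le\max\{1,3|X|/(4r)\}$.
\end{lemma}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:critical}, and put $J=G[Y]$ and $y=|Y|$. Then $y>r$ and $u_k(G[X])\le u_k(J)$. Let $\eta=1/20$ and $p=\eta^2/(100k)$. By taking $C$ large, we may assume that both $r$ and $pr/\log r$ exceed any given absolute constant. We claim that
\begin{equation}\label{eq:random-odd}
\E\,u_1(J_p)\le\frac12+0.55\,\frac yr.
\end{equation}
This implies the lemma. Indeed, $u=u_k(J)$ is odd, because $y$ and $k$ are odd. If $u\ge3$, then Lemma~\ref{lem:transfer} gives $0.95u\le u/6+0.55y/r$, and so $u\le3y/(4r)$.

A \emph{configuration} consists of a set $B\subseteq Y$ and a partition of $Y\setminus B$ into proper subsets of $Y$, each connected in $J$, such that the number $\ell$ of odd parts exceeds $|B|$. Its \emph{cross edges} are the edges of $J$ between different parts; let $x$ be their number. By the Tutte--Berge formula, either $u_1(J_p)=1$, or some configuration with no cross edge in $J_p$ has $\ell-|B|=u_1(J_p)$.

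Counting the edges that leave the parts $P$ of a configuration gives
\begin{equation}\label{eq:configuration}
2e(B)+\sum_Pd(P)\le r|B|+2x+\frac r2.
\end{equation}
Each odd part has $d(P)\ge r-|P|/2$, by~\eqref{eq:small} if $|P|\le r$ and by the choice of $Y$ otherwise. Therefore $r(\ell-|B|)\le2x+r/2+y/2$. If $x\le y/50$, then $\ell-|B|\le1/2+0.54y/r$. This last quantity exceeds one, and we always have $u_1(J_p)\le y$. So~\eqref{eq:random-odd} will follow once we show that, with probability at least $1-r^{-2}$, every configuration with $x>y/50$ has a cross edge in $J_p$.

We count the configurations with a given $x>y/50$. Let $A$ be the union of the singleton parts, and call the other parts \emph{large}. An edge of $J$ is \emph{exceptional} unless it joins $A$ to $B$ or lies inside a part. Let $\Sigma$ be the sum of $d(P)$ over the large parts, and let $\ell'$ be the number of large odd parts. Since $|B|<|A|+\ell'$, inequality~\eqref{eq:configuration} gives
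\[
2e(B)+\Sigma\le r\ell'+2x+\frac r2.
\]
A part with $3\le|P|\le r/2$ has $d(P)\ge3r/2$, and at most $2y/r$ parts have more than $r/2$ vertices. Hence $r\ell'\le2\Sigma/3+2y$. The number of exceptional edges is thus at most $x+e(B)+\Sigma=O(x)$.

By Lemma~\ref{lem:forests}, we can fix $\lfloor r/4\rfloor$ edge-disjoint spanning forests of $J$, each with at most $3y/r$ components. For any of our configurations, one of these forests has $O(x/r)$ exceptional edges. Deleting them leaves $O(x/r)$ trees. Each tree either lies in a large part, or has one colour class in $A$ and the other in $B$; this gives three possibilities. As the large parts are connected, they are recovered by specifying $O(x/r)$ edges of $J$ that join up their trees.

The configuration is therefore determined by the forest, two sets of $O(x/r)$ edges, and one of three choices for each tree. For $j\ge y/r$, the number of sets of at most $j$ edges of $J$ is at most $(\ee r^2)^j$, since $e(J)\le ry$. So there are at most $r^{O(x/r)}$ configurations with $x$ cross edges. Each has no cross edge in $J_p$ with probability at most $\ee^{-px}$. As $pr/\log r$ is large, the union bound gives a total probability of at most
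\[
\sum_{x>r/50}r^{-150x/r}\le r^{-2}.\qedhere
\]
\end{proof}

\subsection{Contraction and the upper bound}

We use Edmonds' description of the simple $b$-matching polytope~\cite{Edmonds} in the following form; see~\cite[Chapter~33]{Schrijver}. Here $\partial S$ is the set of edges leaving $S$.

\begin{lemma}[Edmonds]\label{lem:edmonds}
Let $J$ be a multigraph, let $f\colon V(J)\to\mathbb Z_{\ge0}$, and let $x\in[0,1]^{E(J)}$. Suppose that the slack $g(v)=f(v)-\sum_{e\ni v}x_e$ is nonnegative at every vertex, and that
\begin{equation}\label{eq:blossom}
g(S)+\sum_{e\in\partial S\setminus F}x_e+\sum_{e\in F}(1-x_e)\ge1
\end{equation}
whenever $S\subseteq V(J)$, $F\subseteq\partial S$ and $f(S)+|F|$ is odd. Then some random subgraph of $J$, with all degrees bounded by $f$, contains each edge $e$ with probability $x_e$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:odd}]
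We may assume that $G$ is connected. Contract each $X\in\cX$ to a vertex. Let $f=1$ at the contracted vertices and $f=k$ elsewhere, and set $x_e=\rho$ on every edge. The slack is $\omega(X)$ at the vertex $X$ and zero at each uncontracted vertex.

To verify~\eqref{eq:blossom}, identify $S$ with its preimage in $V(G)$, so that $f(S)\equiv|S|\pmod2$. If $F=\emptyset$, then $S$ is odd. Replacing the members of $\cX$ inside $S$ by $S$ cannot increase the weight, so $g(S)\ge1-\rho\,d(S)$, as needed. If $|F|=1$, then $S$ is even and $d(S)\ge2$, so the left side is at least $\rho+(1-\rho)$. If $|F|\ge2$, it is at least $2(1-\rho)\ge1$.

In the resulting random subgraph, every uncontracted vertex has degree $k$. The vertex $X$ has degree zero with probability $\omega(X)$, and degree one otherwise. When its degree is one, we cover all of $X$ using Lemma~\ref{lem:critical}(1). When its degree is zero, we add a largest $k$-regular subgraph of $G[X]$. Taking expectations gives
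\begin{equation}\label{eq:total}
u_k(G)\le\sum_{X\in\cX}\omega(X)\,u_k(G[X]).
\end{equation}
Since $|X|\ge r+1$, Lemma~\ref{lem:local} bounds each term by $|X|/(r+1)$. This settles the case of even $r$.

Let $r$ be odd. Then each $X\in\cX$ has $|X|\ge r+2$, and $d(X)$ is odd. Define
\[
\psi(X)=\frac{(r+1)^2}{r-k}\,\omega(X)\,u_k(G[X])
=\Bigl(r+2+\frac1r\Bigr)\frac{1-\rho\,d(X)}{1-\rho}\,u_k(G[X]).
\]
By~\eqref{eq:total}, it suffices to show that $\sum_X\psi(X)\le n$. Call $X$ \emph{tight} if $|X|=r+2$ and $d(X)=1$. By Lemma~\ref{lem:local}, a tight set has $\psi(X)\le|X|+1/r$. Every other $X\in\cX$ has $\psi(X)\le|X|-1$. Indeed, if $u_k(G[X])>1$, then $\psi(X)\le3(r+3)|X|/(4r)$. Otherwise, either $|X|\ge r+4$ and $\psi(X)\le r+3$, or $d(X)\ge3$ and $\psi(X)\le r+3-2k$.

If two tight sets are joined by an edge, then they make up $G$, and Lemma~\ref{lem:critical}(1) gives a $k$-factor of $G$. So assume that this does not happen. Let $n_0$ count the uncontracted vertices and $n_1$ the members of $\cX$ that are not tight. Each of these vertices and sets has boundary at most $r$, so there are at most $r(n_0+n_1)$ tight sets. Consequently,
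\[
\sum_X\psi(X)\le\sum_X|X|-n_1+(n_0+n_1)=n.\qedhere
\]
\end{proof}

\subsection{The extremal graphs}\label{subsec:extremal}

We recall the examples from~\cite{OW2010,Siv}. For even $r$, the graph $K_{r+1}$ has odd order, so $u_k(K_{r+1})\ge1$. For odd $r$, let $L_r$ be the complement of the disjoint union of a three-vertex path and $(r-1)/2$ edges. It has $r+2$ vertices, one of degree $r-1$, called its \emph{root}, and the others of degree $r$. Join a new vertex to the roots of $r$ copies of $L_r$. This gives an $r$-regular graph on $(r+1)^2$ vertices. A $k$-regular subgraph avoids at least $r-k$ of the new edges, and by parity it omits a vertex in each of the corresponding copies. This completes the proof of Theorem~\ref{thm:odd}.

\section{The asymptotically sharp even case}\label{sec:even}

\begin{theorem}\label{thm:even}
There is an absolute constant $C$ such that $\delta_k(r)\le Ck/r^2$ for every even $k\ge2$ and every odd $r\ge Ck\log k$. Moreover, for each fixed $0<\varepsilon<1$,
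\[
\delta_k(r)=\frac{1+o(1)}{r^2}
\]
as $r\to\infty$ through odd integers, uniformly over even $k$ with $2\le k\le(\log r)^{1-\varepsilon}$.
\end{theorem}

For even $k$, Lemma~\ref{lem:transfer} applies only to bipartite multigraphs. We first show that the whole obstruction to a $k$-factor can be placed in such a multigraph.

\subsection{Reduction to a bipartite multigraph}

\begin{lemma}\label{lem:reduction}
Let $k\ge2$ be even, let $s$ be an integer with $2k\le s\le r/4$, and let $G$ be $r$-regular on $n$ vertices. There is a bipartite multigraph $J$ with at most $n$ vertices and $\Delta(J)\le s$, which can be made simple by deleting at most $n$ edges, such that
\[
u_k(G)\le u_k(J),\qquad\frac{D_s(J)}s\le\frac n{r(r-2s)}.
\]
\end{lemma}

\begin{proof}
We construct sets $V(G)=S_0\supsetneq S_1\supsetneq\cdots$. For a pair $(A,B)$ in $G[S_i]$, call a component \emph{pendant} if it has exactly one edge to $A$. Let $b$ be the number of pendant components, and define the \emph{score} of the pair to be $sm-a+b$. Since $k$ is even, the term $q$ in $\tau_k$ counts the components with an odd number of edges to $A$. Thus $q\le b+(a-b)/3$, and
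\begin{equation}\label{eq:tutte-even}
km-a+q\le km-\tfrac23(a-b).
\end{equation}
In particular, a pair with $\tau_k>0$ has $0\le a-b<3km/2$, and hence has positive score.

Choose a pair $(A,B)$ of maximum score and, subject to this, with $A\cup B$ as large as possible. Its score is nonnegative, since the empty pair has score zero. If the chosen pair is empty, then $G[S_i]$ has a $k$-factor by Lemma~\ref{lem:tutte}, and we stop. Otherwise, put $m_i=|A|-|B|$, and let $S_{i+1}$ be the union of the components that are not pendant. We will replace $G[S_i\setminus S_{i+1}]$ by a bipartite multigraph $J_i$ with sides $A$ and $B$.

\emph{Factors in pendant components.} Let $K$ be pendant, and let $v\in K$ be the end of its edge to $A$. We claim that $G[K]$ has a $k$-factor, and a $(k-\one_v-\one_w)$-factor for every $w\in K$. Suppose that one of these functions $f$ admits no factor. Then some pair $(A',B')$ in $G[K]$ has $\tau_f\ge2$, and this pair is nonempty because $G[K]$ is connected. It follows that $\tau_{k-\one_v}(A',B')\ge1$.

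Put $m'=|A'|-|B'|$, and consider the pair $(A\cup A',B\cup B')$ in $G[S_i]$. Let $a'$ be the contribution of the edges meeting $K$ to its value of $a$. Let $q'$ and $b'$ be the contributions of the components inside $K$ to its values of $q$ and $b$. The edge from $v$ to $A$ contributes $2$, $0$ or $1$ to $a'$, according as $v$ lies in $A'$, in $B'$ or in neither. In all three cases,
\[
\tau_{k-\one_v}(A',B')=km'-a'+q'+1.
\]
So $km'-a'+q'\ge0$, and the argument for~\eqref{eq:tutte-even} gives $0\le a'-b'\le3km'/2\le sm'$. Passing from $(A,B)$ to the enlarged pair changes the score by $sm'-(a'-1)+(b'-1)\ge0$. This contradicts our choice and proves the claim.

\emph{The multigraph $J_i$.} Form a network with arcs of capacity $s$ from a source to each vertex of $A$, and from each vertex of $B$ to a sink. Direct the edges between $A$ and $B$ towards $B$, with capacity one. For each pendant component, add a node with an arc of capacity one from its neighbour in $A$ and arcs of infinite capacity to its neighbours in $B$.

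A cut whose source side meets $A$ and $B$ in $A'$ and $B'$ has capacity at least $s|A\setminus A'|+s|B'|+t$. Here $t$ is $e(A',B\setminus B')$ plus the number of pendant components adjacent to both $A'$ and $B\setminus B'$. The other pendant components adjacent to $A'$ are also pendant components of the pair $(A',B')$. The score of this pair is therefore at least $s(|A'|-|B'|)-(a-b)-t$. Comparing with the score of $(A,B)$ gives
\[
s|A\setminus A'|+s|B'|+t\ge s|B|.
\]
Hence there is an integral flow of value $s|B|$. Represent each unit of flow by an edge from $A$ to $B$, and call the edge \emph{virtual} if that unit passes through a pendant component. This defines $J_i$, with $\Delta(J_i)\le s$ and $D_s(J_i)=sm_i$.

Each pendant component carries at most one virtual edge. Given a $k$-regular subgraph of $J_i$, replace each of its virtual edges by the two corresponding edges of $G$, together with a $(k-\one_v-\one_w)$-factor of the component, where $v,w$ are the ends of these edges in the component. Add a $k$-factor of every other pendant component. This shows that $u_k(G[S_i\setminus S_{i+1}])\le u_k(J_i)$.

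\emph{The total deficiency.} Let $J$ be the disjoint union of the $J_i$. Then $u_k(G)\le u_k(J)$, and deleting the at most $n$ virtual edges makes $J$ simple. At step $i$ we have $a\le sm_i+b$, so~\eqref{eq:count} gives
\[
(r-2s)m_i+d(S_{i+1})\le d(S_i)+\sum_{K\text{ pendant}}\bigl(2-d(K)\bigr).
\]
A term of the last sum is positive only if $d(K)=1$, and then $|K|>r$ by~\eqref{eq:small}. The pendant components from all steps are disjoint, and $d(S_0)=0$. Summing over $i$ gives $(r-2s)\sum_im_i\le n/r$, as required.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:even}]
Let $0<\eta\le1/4$, and put $s=\lfloor\eta r\rfloor$ and $p=\eta^2/(100k)$. Suppose that $ps\ge100\log r$; in particular, $s\ge2k$. The multigraph $J$ from Lemma~\ref{lem:reduction} has $D_s(J)\le n$. Applying Lemmas~\ref{lem:transfer} and~\ref{lem:bipartite} to it gives
\[
r^2\delta_k(r)\le\frac1{(1-\eta)(1-2\eta)}
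+O\left(\frac1r+\frac k{\eta^4}\cdot\frac{\log(4L)}L\right),
\qquad L=\frac{\log s}{2\log(1/p)}.
\]
If $r\ge Ck\log k$ with $C$ large, we may take $\eta=1/4$, and the right side is $O(k)$.

If $k\le(\log r)^{1-\varepsilon}$ and $r$ is large, we may take $\eta=(\log r)^{-\varepsilon/5}$. Then $1/p\le100\log r$, so $\log(4L)/L=O((\log\log r)^2/\log r)$. Since $k/\eta^4\le(\log r)^{1-\varepsilon/5}$, the right side is $1+o(1)$.
\end{proof}

\subsection{A lower-bound construction}\label{subsec:construction}

The bound $\delta_k(r)\ge1/(r^2-3)$ from~\cite{Siv} would already complete the proof of Theorem~\ref{thm:even}. We obtain a slightly stronger bound by replacing the tree in the construction of O and West~\cite{OW2010} with a power of a path.

\begin{proposition}\label{prop:lower}
If $k\ge2$ is even and $r\ge2k-1$ is odd, then
\[
\delta_k(r)\ge\frac1{(r+2)(r-2k+2)+1}.
\]
\end{proposition}

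\begin{proof}
Form a core on $\{1,\ldots,t\}$ by joining $i$ and $j$ whenever $0<|i-j|\le k-1$. Raise each core degree to $r$ by adding edges to the roots of new copies of the graph $L_r$ from Section~\ref{subsec:extremal}. The result is $r$-regular and has $\bigl((r+2)(r-2k+2)+1+o(1)\bigr)t$ vertices as $t\to\infty$. A subgraph with all degrees even contains no bridge, so it uses none of the added edges. The least core vertex of a $k$-regular subgraph would then have degree at most $k-1$. Hence every $k$-regular subgraph omits the whole core.
\end{proof}

\begin{remark}
Suppose instead that $k$ is even, $r$ is odd and $k<r\le2k-3$. Let $t$ be a multiple of $r+1$. Join core vertices at distance at most $(r-1)/2$, and add a perfect matching of pairs at distance $(r+1)/2$. Each core vertex has at most $(r+1)/2<k$ larger neighbours, and the number of copies of $L_r$ needed stays bounded as $t\to\infty$. Thus $\delta_k(r)=1$ in this range.
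\end{remark}

\section{Concluding remarks}

We have determined the asymptotic value of $\delta_k(r)$ for every fixed $k$, but not for all $k$ growing with $r$. In the odd case, the factor $\log k$ in the hypothesis is used only in Lemma~\ref{lem:local}. In the even case, the sharp constant is limited to slowly growing $k$ by the slow decay of $\log(4L)/L$ in Lemma~\ref{lem:bipartite}. We expect that both restrictions can be relaxed.

\begin{conjecture}
There is an absolute constant $C$ such that the formula in Theorem~\ref{thm:odd} holds for all odd $k$ and all $r\ge Ck$.
\end{conjecture}

\begin{conjecture}
If $k\ge2$ is even, $r$ is odd and $k/r\to0$, then $\delta_k(r)=(1+o(1))r^{-2}$.
\end{conjecture}

The exact value for even $k\ge4$ also remains open. Any graph with maximum degree at most $r$ and no nonempty $k$-regular subgraph can serve as the core in Proposition~\ref{prop:lower}, and denser cores give better bounds. The second-order term is therefore linked to the Erd\H os--Sauer problem; see~\cite{JS,CJMM}.

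\end{document}
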